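\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{A square-root law for the gambler's ruin problem with many players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$ gamblers who play fair games in pairs, the pairs being drawn according to an arbitrary connected weighted graph, until one gambler is ruined. We estimate the Perron-Frobenius eigenvalue of this killed chain and the spectral gap of its Doob transform up to absolute constants, which depend neither on $k$ nor on the weights. The gap is governed by the \emph{square root} of a spectral gap of the graph. In the game conditioned to go on forever, mean fortunes are comparable to normalized cube roots of the playing rates, and their covariance is bounded by the square root of a graph Laplacian. This bound is always sharp in the slowest direction, and it is sharp in every direction for regular graphs of bounded resistance. Geometrically, the results give a dimension-free two-sided formula for the fundamental gap of every non-obtuse simplex.
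\end{abstract}

\section{Introduction}

Two gamblers share $N$ chips and toss a fair coin for one chip at a time. Until one of them is ruined, the first fortune is a simple random walk on $\{1,\dots,N-1\}$. The killed walk has eigenvalues $\beta_j=\cos\frac{(j+1)\pi}{N}$ and Perron-Frobenius eigenfunction $\phi_0(x)=\sqrt{2/N}\sin\frac{\pi x}{N}$. The number $1-\beta_0$ is the long-run rate of ruin. The gap $\beta_0-\beta_1$ tells how fast a game conditioned to continue forgets its starting position, and $\phi_0^2$ is the equilibrium of that conditioned game. What happens to these three objects when there are many players?

Let there be $k\ge3$ players. At each step the pair $\{i,j\}$ is drawn with probability $c_{ij}=c_{ji}$ and plays for one chip. We assume only that the graph $\{c_{ij}>0\}$ is connected. The fortunes form a random walk with kernel $K(x,x+e_i-e_j)=c_{ij}/2$, killed on leaving
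$$U=\{x\in\mathbb Z^k: x_i\ge1,\ x_1+\dots+x_k=N\}.$$
Let $\beta_0>\beta_1\ge\cdots$ be the eigenvalues of the killed kernel $K_U$, and let $\phi_0>0$ be the top eigenfunction, with $\sum\phi_0^2=1$. The game conditioned never to end is the Doob transform $\beta_0^{-1}\phi_0(x)^{-1}K_U(x,y)\phi_0(y)$. Its spectral gap is $(\beta_0-\beta_1)/\beta_0$.

Cover \cite{Cover} posed the multi-player problem for Brownian motion. Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS1,DHS2} showed that, on inner-uniform domains, quasi-stationarity and ruin probabilities are controlled by $\beta_0$, $\phi_0$ and the Doob transform. They singled out the understanding of $\phi_0$, in particular for four or more players, as the remaining difficulty. Diaconis and Ethier \cite{DE} studied elimination orders, O'Connor and Saloff-Coste \cite{OS} estimated $\phi_0$ for four and five players, and Denisov and Wachtel \cite{DW} found asymptotics for the harmonic measure. In all of these works $k$ is fixed and constants depend on it. At that level of precision, $1-\beta_0$ and $\beta_0-\beta_1$ are both of order $N^{-2}$, whoever plays with whom.

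The aim here is to find estimates whose constants depend on nothing. They are expressed through the following quantities.

\begin{defin}\label{def-A}
Let $d_i=\sum_{j\ne i}c_{ij}$ be the playing rate of player $i$, and set
$$\Lambda=\Big(\sum_i d_i^{1/3}\Big)^3,\qquad p_i=\Big(\frac{d_i}{\Lambda}\Big)^{1/3},\qquad (A\theta)_i=\frac1{\Lambda p_i}\sum_{j\neq i}c_{ij}(\theta_i-\theta_j).$$
Then $p$ is a probability vector, and $A$ is non-negative and selfadjoint for $\la\theta,\theta'\ra_p=\sum p_i\theta_i\theta_i'$. Let $\sigma$ be the least non-zero eigenvalue of $A$.
\end{defin}

Throughout, $\lesssim$, $\gtrsim$ and $\approx$ involve \emph{absolute} constants only. The main result, Theorem \ref{th-main}, applies as soon as $N$ exceeds a fixed polynomial in $1/\sigma$. It says that
\begin{equation}\label{main1}
1-\beta_0\approx\frac{\Lambda}{N^2},\qquad \beta_0-\beta_1\approx\frac{\Lambda}{N^2}\sqrt\sigma,
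\end{equation}
and that, if $X$ has law $\phi_0^2$ and $\theta\in\mathbb R^k$,
\begin{equation}\label{main2}
\E X_i\approx Np_i,\qquad \Var(\theta\cdot X)\lesssim N^2\la\theta,A^{1/2}\theta\ra_p .
\end{equation}
The theorem also gives matching lower bounds for the variance.

The square roots are an effect of the conditioning. Seat the players on a discrete torus of side $n$, in any fixed dimension, and let neighbors play. If ruinous moves are simply suppressed, money spreads diffusively and the gap carries a factor $n^{-2}$. If instead we condition on no ruin, this factor becomes $n^{-1}$. Moreover, the total fortune of a block of players then has variance at most of surface order, up to a logarithm.

On a cycle this behavior can be computed, because the fortunes are the spacings of non-colliding particles \cite{HW}. For diffusive systems biased towards high activity, Jack, Thompson and Sollich \cite{JTS} predicted such suppressed (``hyperuniform'') fluctuations from fluctuating hydrodynamics. The proofs below need neither exact solvability nor symmetry.

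In the continuum, (\ref{main1}) is a formula for the fundamental gap of a non-obtuse simplex (Corollary \ref{cor-geo}). For general convex domains, Andrews and Clutterbuck \cite{AC} proved the sharp bound $3\pi^2/\mathrm{diam}^2$, which was refined in \cite{ABF}. Lu and Rowlett \cite{LR} studied collapsing simplices in a fixed dimension. The recent proof of the KLS conjecture \cite{BKL} implies that the gap of a convex domain is comparable to the inverse norm of its ground state covariance. It does not evaluate either quantity, and it is not used here.

The article is organized as follows. Section \ref{sec-basic} describes the continuous simplex. Section \ref{sec-facet} studies its Doob transform one facet at a time. Section \ref{sec-bochner} proves an inequality for gradients which bounds the \emph{square} of the gap from below. Section \ref{sec-reverse} proves the reverse estimates. Section \ref{sec-finite} returns to the finite chain and gives examples.

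\section{Basic computations}\label{sec-basic}

Let $L$ be the matrix with $L_{ii}=d_i$ and $L_{ij}=-c_{ij}$. We keep $\theta\cdot x$ and $\|\theta\|_2$ for the standard structure of $\mathbb R^k$. On $V=\{a:\sum a_i=0\}$ we use the inner product defined by $\la L\theta,a\ra=\theta\cdot a$, with norm $|\cdot|$. Then $|e_i-e_j|^2$ is the effective resistance between $i$ and $j$. The set
$$\Omega=\{x\in\mathbb R^k:x_i>0,\ \textstyle\sum x_i=1\}$$
becomes a Euclidean simplex on which
$$\nabla(\theta\cdot x)=L\theta,\qquad \Delta=\sum_{i,j}L_{ij}\partial_i\partial_j=\sum_{i<j}c_{ij}(\partial_i-\partial_j)^2 .$$
The distance to the hyperplane of the facet $F_i=\{x_i=0\}$ is $\delta_i=x_i/\sqrt{d_i}$, and $n_i=\nabla\delta_i$ is the inner unit normal. The Gram matrix of the normals is $(L_{ij}/\sqrt{d_id_j})$, which has norm at most $2$. Hence
\begin{equation}\label{gram}
\la n_i,n_j\ra\le0\quad(i\ne j),\qquad \sum_i\la n_i,a\ra^2\le2|a|^2\quad(a\in V).
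\end{equation}

Let $\lambda=\lambda_0<\lambda_1\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$, with orthonormal eigenfunctions $\vp=\vp_0>0,\vp_1,\dots$. Put $\gamma_j=\lambda_j-\lambda$ and $\gamma=\gamma_1$.

\begin{lem}\label{lem-lambda}
$\Lambda/8\le\lambda\le10\Lambda$.
\end{lem}
\begin{proof}
By (\ref{gram}), Hardy's inequality along each $n_i$, and H\"older's inequality,
$$2\lambda\ge\sum_i\int(\partial_{n_i}\vp)^2\ge\frac14\int\vp^2\sum_i\frac{d_i}{x_i^2}\ge\frac\Lambda4 .$$
For the upper bound, take $u=\prod_i\sin(\pi x_i/p_i)$ on the box $\prod_i(0,p_i)\subset\mathbb R^k$, extended by zero. Cross terms integrate to zero, so
$$\sum_{i<j}c_{ij}\int_{\mathbb R^k}(\partial_iu-\partial_ju)^2=\pi^2\Lambda\int_{\mathbb R^k}u^2.$$
The box is covered by the simplices $t\Omega$, $0<t<1$. On each of them the form on the left is at least $\lambda t^{-2}\ge\lambda$. Thus $\lambda\le\pi^2\Lambda$.
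\end{proof}

The natural length scale at $F_i$ is $\ell_i=p_i/\sqrt{d_i}=(\Lambda p_i)^{-1/2}$. Define an operator on $V$ by
$$M=\sum_i\ell_i^{-4}\,n_i\otimes n_i .$$
Since $Ma=\Lambda L(a_i/p_i)_i$, we have $ML=\Lambda^2LA$. Therefore
\begin{equation}\label{MA}
\min\operatorname{spec}M=\Lambda^2\sigma,\qquad \la L\theta,M^{-1/2}L\theta\ra=\la\theta,A^{1/2}\theta\ra_p .
\end{equation}
Testing $A$ on the indicator of a player with least $p_i$ gives
\begin{equation}\label{sigma}
\sigma\le2\min_ip_i^2\le 2/k^2 .
\end{equation}

\begin{rem}
The theorems of Sections \ref{sec-bochner} and \ref{sec-reverse} do not use the normalization $\sum_{i<j}c_{ij}=1$, and the quantities in them are continuous in the weights. Replacing $c_{ij}$ by $c_{ij}+\epsilon$, we assume in Sections \ref{sec-facet}--\ref{sec-reverse} that all $c_{ij}$ are positive. All dihedral angles of $\Omega$ are then strictly acute.
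\end{rem}

\section{The Doob transform, one facet at a time}\label{sec-facet}

Until Section \ref{sec-finite}, the symbols $\E$, $\Var$ and the $L^2$-norm $\|\cdot\|$ refer to the probability measure $\vp^2dx$. Set
$$\dv_\vp Y=\vp^{-2}\dv(\vp^2Y),\qquad \cL=-\dv_\vp\nabla,\qquad W=-\nabla^2\log\vp,\qquad m=\E x .$$
Call $g$ \emph{admissible} if $g\vp\in H^1_0(\Omega)$. For such $g$,
$$\cE(g):=\E|\nabla g|^2=\int|\nabla(g\vp)|^2-\lambda\int(g\vp)^2\ \ge\ \gamma\Var (g).$$
The functions $f_j=\vp_j/\vp$ form an orthonormal basis, with $\cL f_j=\gamma_jf_j$. Let $\cD$ be their linear span.

We use two classical facts about bounded convex domains. The first Dirichlet eigenfunction is log-concave \cite{BL}, and every other eigenfunction is bounded by a constant multiple of it \cite{DS,Ban}.

When $i$ is fixed, we use orthogonal coordinates $(s,y)$, where $s=\delta_i$ and $y$ lies in the hyperplane of $F_i$. By (\ref{gram}),
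\begin{equation}\label{nested}
\delta_j(s,y)=\delta_j(0,y)-s\,|\la n_i,n_j\ra|\qquad(j\ne i).
\end{equation}
So the slices of $\Omega$ parallel to $F_i$ decrease with $s$. Put $w=w_i=\vp/\delta_i$.

\begin{lem}\label{lem-lift}
The function $w$ is log-concave and non-increasing in $s$. In particular,
$$W\ge\delta_i^{-2}\,n_i\otimes n_i,\qquad \partial_{n_i}\log\vp\le1/\delta_i .$$
\end{lem}
\begin{proof}
We use the familiar device of viewing $s$ as a radius in $\mathbb R^3$. By (\ref{nested}), the bounded domain
$$\widetilde\Omega_i=\{(z,y):z\in\mathbb R^3,\ \delta_j(|z|,y)>0\text{ for all }j\ne i\}$$
is convex. Its first eigenfunction $\widetilde w$ is log-concave and radial in $z$, hence non-increasing in $|z|$. The function $s\widetilde w(s,y)$ is a positive eigenfunction in $\Omega$ and vanishes continuously on $\partial\Omega$. It is therefore a multiple of $\vp$.
\end{proof}

\begin{lem}\label{lem-slice}
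Let $r_i=\delta_i/\ell_i=x_i/p_i$. For every admissible $g$,
\begin{equation}\label{hardy}
\E\big[(r_i+r_i^{-2})g^2\big]\le4\ell_i^2\cE(g)+600\|g\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{dw}
\int_\Omega(\partial_sw)^2\lesssim\ell_i^{-4}.
\end{equation}
\end{lem}
\begin{proof}
Let $\lambda'$ be the first Dirichlet eigenvalue of $F_i$. The slice $\{x_i=t\}$ has eigenvalue $\lambda'(1-t)^{-2}$. The right cylinder between this slice and $F_i$ lies in $\Omega$, so
$$\lambda\le\lambda'(1-t)^{-2}+\pi^2d_i/t^2 .$$
Taking $t=p_i/2$ and using Lemma \ref{lem-lambda} gives $\lambda'\ge\lambda-50\Lambda p_i$. Thus
$$\lambda'(1-x_i)^{-2}\ge\lambda'(1+2x_i)\ge\lambda+2\lambda x_i-150\Lambda p_i\ge\lambda+\ell_i^{-2}(r_i/4-150).$$
Apply this to $g\vp$ on each slice to obtain
\begin{equation}\label{slice}
\int\big(\partial_s(g\vp)\big)^2+\tfrac14\ell_i^{-2}\E[r_ig^2]\le\cE(g)+150\,\ell_i^{-2}\|g\|^2 .
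\end{equation}
Hardy's inequality now gives (\ref{hardy}).

Next take $g=1/\max\{s,\epsilon\}$. We have $(\partial_s(su))^2=s^2(\partial_su)^2+\partial_s(su^2)$, and both $g$ and $w$ are non-increasing in $s$. So the first term of (\ref{slice}) equals
$$\int s^2\big(\partial_s(gw)\big)^2\ge\cE(g)+\int_{s>\epsilon}(\partial_sw)^2 .$$
Hence $\int(\partial_sw)^2\le150\,\ell_i^{-2}\E s^{-2}$, and (\ref{dw}) follows from (\ref{hardy}) with $g=1$.
\end{proof}

With $g=1$, inequality (\ref{hardy}) bounds $\E r_i$, $\E r_i^{-2}$ and hence $\E[(r_ir_j)^{-1}]$ by $600$. By Jensen's inequality,
\begin{equation}\label{means}
m_i\approx p_i,\qquad \E[x_ix_j]\gtrsim p_ip_j .
\end{equation}

The next lemma serves only to justify integrations by parts. Constants in $O(\cdot)$ may depend on $\Omega$ and on the functions involved. Set $\delta=\min_i\delta_i$ and $\rho=\min_{i\ne j}(\delta_i+\delta_j)$.

\begin{lem}\label{lem-reg}
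There is $\eta\in(0,1)$ such that, for $f\in\cD$ and $l\ge1$, on the set $\{\delta=\delta_i\}$,
\begin{gather*}
\vp=O(\delta\rho^{1+\eta}),\qquad\nabla^l\vp=O(\rho^{2+\eta-l}),\qquad\nabla^l\log w_i=O(\rho^{-l}),\\
\nabla^lf=O(\rho^{-l}),\qquad\partial_{n_i}f=O(\delta\rho^{-2}).
\end{gather*}
If $Y$ is a smooth vector field in $\Omega$ with $Y=O(\delta^{-1}\rho^{-4})$, then
\begin{equation}\label{flux}
\lim_{\epsilon\to0}\E\big[\mathbf 1_{\{\delta>\epsilon\}}\dv_\vp Y\big]=0 .
\end{equation}
\end{lem}
\begin{proof}
Up to a constant, $\vp(x)$ is at most the probability that Brownian motion started at $x$ stays in the wedge $\{\delta_i,\delta_j>0\}$ for unit time. For a wedge of angle $\alpha$, this probability is $O((\delta_i+\delta_j)^{\pi/\alpha})$. Since $\alpha<\pi/2$, we get $\vp=O(\rho^{2+\eta})$ for some $\eta\in(0,1)$.

If $\delta=\delta_i$, then $\delta_j\ge\rho/2$ for $j\ne i$, so the lifted point is the center of a ball of radius $\rho/2$ in $\widetilde\Omega_i$. The functions $f_jw_i$ are bounded and solve $-\Delta u=\lambda_ju$ off $\{z=0\}$. This set has codimension three, so they solve the equation across it. Harnack's inequality for $w_i$, applied with a nearby point where $|z|\ge\rho/8$, gives $w_i=O(\rho^{1+\eta})$. Interior estimates and $|f_jw_i|=O(w_i)$ give the bounds on derivatives. The bound on $\partial_{n_i}f$ follows from that on $\nabla^2f$, because the lift of $f$ is smooth and radial in $z$.

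Finally, $\vp^2Y=O(\delta\rho^{2\eta-2})=O(\delta^\eta\rho^{\eta-1})$. The integral of $\rho^{\eta-1}$ over the surface $\{\delta=\epsilon\}$ stays bounded, so the flux through this surface is $O(\epsilon^\eta)$.
\end{proof}

\section{A Bochner inequality for gradients}\label{sec-bochner}

Differentiating $\Delta\log\vp+|\nabla\log\vp|^2=-\lambda$ twice gives
\begin{equation}\label{riccati}
-\cL W=2W^2 .
\end{equation}
This equation is standard in the study of the gap; see \cite{SWYY}. Part (b) below is the usual consequence of Bochner's formula. Part (a) uses (\ref{riccati}) and is the source of the square root. The operator $\cL$ acts on vector fields componentwise.

\begin{lem}\label{lem-bochner}
Let $f\in\cD$.
\begin{enumerate}
\item[(a)] $\E|\cL\nabla f|^2\le\E|\nabla\cL f|^2$.
\item[(b)] If $g=f$ or $g=\partial_{n_i}f$, then $g$ is admissible, $\cE(g)=\E[g\cL g]$, and
$$2\,\|\delta_i^{-1}\partial_{n_i}g\|^2\le\|\cL g\|^2 .$$
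\end{enumerate}
\end{lem}
\begin{proof}
Let $u=\nabla f$, so that $\nabla\cL f=\cL u+2Wu$. Write $D_l$ for the derivatives in an orthonormal basis of $V$, and set
$$Y_l=\la u,(D_lW)u\ra-2\la D_lu,Wu\ra .$$
By (\ref{riccati}),
$$\dv_\vp Y=2|Wu|^2+2\la\cL u,Wu\ra-2\sum_l\la D_lu,WD_lu\ra .$$
Consequently,
$$|\nabla\cL f|^2=|\cL u|^2+4\sum_l\la D_lu,WD_lu\ra+2\dv_\vp Y .$$
On $\{\delta=\delta_i\}$ we have $W=\delta^{-2}n_i\otimes n_i-\nabla^2\log w_i$ and $\la u,n_i\ra=O(\delta\rho^{-2})$. Hence $Y=O(\delta^{-1}\rho^{-4})$. Since $W\ge0$, part (a) follows from (\ref{flux}).

In (b), Lemma \ref{lem-reg} shows that $g\vp$ is Lipschitz and vanishes on $\partial\Omega$. It also shows that (\ref{flux}) applies to the field $g\nabla g$, and to the field in the identity
$$(\cL g)^2-|\nabla^2g|^2-2\la\nabla g,W\nabla g\ra=-\dv_\vp\big((\cL g)\nabla g+(\nabla^2g)\nabla g\big).$$
Lemma \ref{lem-lift} completes the proof.
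\end{proof}

Let $\Gamma$ be the covariance operator on $V$, defined by $\la a,\Gamma a\ra=\E\la a,x-m\ra^2$.

\begin{theo}\label{th-lower}
For all $f\in\cD$,
\begin{equation}\label{key}
\E\la\nabla f,M\nabla f\ra\lesssim\E|\nabla\cL f|^2 .
\end{equation}
Moreover, $\gamma\gtrsim\Lambda\sqrt\sigma$ and $\Gamma\lesssim M^{-1/2}$. Equivalently to the last bound, $\Var(\theta\cdot x)\lesssim\la\theta,A^{1/2}\theta\ra_p$ for all $\theta$.
\end{theo}
\begin{proof}
Fix $i$ and let $g=\partial_{n_i}f$. This function vanishes on the open facet $F_i$. Since the slices are nested and $w$ is non-increasing,
$$(g\vp)^2(s,y)\le s^3\int_0^s\big((\partial_sg)^2w^2\big)(t,y)\,dt .$$
Integrate over $\{r_i\le1200\}$ and use Lemma \ref{lem-bochner}(b):
$$\E[g^2\mathbf 1_{\{r_i\le1200\}}]\lesssim\ell_i^4\|s^{-1}\partial_sg\|^2\lesssim\ell_i^4\|\cL g\|^2 .$$
On the other hand, (\ref{hardy}) gives
$$\E[g^2\mathbf 1_{\{r_i>1200\}}]\le\tfrac1{300}\ell_i^2\|g\|\,\|\cL g\|+\tfrac12\|g\|^2 .$$
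Together these yield $\ell_i^{-4}\|g\|^2\lesssim\|\cL g\|^2=\E\la n_i,\cL\nabla f\ra^2$. Sum over $i$, and apply (\ref{gram}) and Lemma \ref{lem-bochner}(a). This proves (\ref{key}). Taking $f=f_1$ and using (\ref{MA}) gives $\Lambda^2\sigma\lesssim\gamma^2$.

For the covariance we compare spectral moments, as in the sum-rule arguments of physics. Let $\xi_j=\E[f_jx]\in V$ for $j\ge1$. Then
$$\Gamma=\sum_j\xi_j\otimes\xi_j,\qquad\sum_j\gamma_j\la a,\xi_j\ra^2=|a|^2,\qquad\E\nabla f_j=\gamma_j\xi_j .$$
Fix $a\in V$ and $J\geq 1$, and put
$$f=\sum_{j=1}^J\gamma_j^{-2}\la a,\xi_j\ra f_j,\qquad\chi=\sum_{j=1}^J\gamma_j^{-1}\la a,\xi_j\ra^2 .$$
Then $\chi=\la a,\E\nabla f\ra=\E|\nabla\cL f|^2$. By (\ref{key}), $\chi^2\lesssim\la a,M^{-1}a\ra\chi$. Letting $J\to\infty$ and using the Cauchy-Schwarz inequality, we get
$$\la b,\Gamma a\ra^2\le|b|^2\sum_j\gamma_j^{-1}\la a,\xi_j\ra^2\lesssim|b|^2\la a,M^{-1}a\ra\qquad(b\in V).$$
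Thus $\Gamma^2\lesssim M^{-1}$. The square root is operator monotone, so $\Gamma\lesssim M^{-1/2}$. The last statement is (\ref{MA}).
\end{proof}

\section{Projective deformations and the reverse estimates}\label{sec-reverse}

\subsection{A family of test functions}

To bound a variance from below, we multiply each fortune $x_i$ by $1+\epsilon\theta_i$ and renormalize. The corresponding vector field and test function are
$$v_\theta=\sum_i\theta_ix_i(e_i-x),\qquad G_\theta=\tfrac12\dv_\vp v_\theta .$$
Neither changes when a constant is added to $\theta$. For admissible $g$,
\begin{equation}\label{ibp}
2\,\E[G_\theta g]=-\E\la v_\theta,\nabla g\ra .
\end{equation}
Write $\Var_p(\theta)$ for the variance of $\theta$ under $p$. By (\ref{means}),
\begin{equation}\label{push}
\theta\cdot\E v_\theta=\sum_{i<j}\E[x_ix_j](\theta_i-\theta_j)^2\gtrsim\Var_p(\theta).
\end{equation}

Extend $\vp$ to a function $\Phi$ on the positive orthant, homogeneous of degree $1-k/2$. Set
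$$Q_i=\partial_i\Phi,\qquad q=\max_i\int_\Omega Q_i^2 .$$
By Lemma \ref{lem-reg}, $Q_i$ is Lipschitz on $\Omega$, with integrable second derivatives. It vanishes on $F_j$ for $j\ne i$, and it equals $w_i/\sqrt{d_i}$ on $F_i$. On the orthant, $-\sum L_{jl}\partial_j\partial_l\Phi=\lambda(\sum x_j)^{-2}\Phi$. Differentiating gives
\begin{equation}\label{eqQ}
(-\Delta-\lambda)Q_i=-2\lambda\vp\quad\text{in }\Omega .
\end{equation}

Suppose that $H_1,\dots,H_k$ are Lipschitz on $\Omega$ and homogeneous of degree $\nu$, and that $H_i=0$ on $F_i$. Apply the divergence theorem in $\{1<\sum x_i<t\}$ and differentiate at $t=1$. This gives
\begin{equation}\label{homog}
\int_\Omega\sum_i\partial_iH_i=(\nu+k-1)\int_\Omega\sum_iH_i .
\end{equation}
The choice $H=\Phi^2e_i$ shows that $\int Q_i\vp=1/2$. In particular, $q\ge1/4$.

\begin{lem}\label{lem-energy}
The function $G_\theta$ is admissible, and
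$$\cE(G_\theta)\lesssim\Lambda\Var_p(\theta)+q\;\theta\cdot L\theta .$$
\end{lem}
\begin{proof}
Assume $\theta\cdot m=0$, so that $\sum m_i\theta_i^2\lesssim\Var_p(\theta)$ by (\ref{means}). Let $\psi=\sum\theta_ix_iQ_i$. This function is Lipschitz and vanishes on $\partial\Omega$. We have
$$\psi=\la v_\theta,\nabla\vp\ra+(1-k/2)(\theta\cdot x)\vp,\qquad\dv v_\theta=\sum_i\theta_i(1-kx_i).$$
Hence $\psi/\vp=G_\theta+\theta\cdot x+\mathrm{const}$. Since $q\ge1/4$, it suffices to bound $\cE(\psi/\vp)$.

By (\ref{eqQ}),
\begin{equation}\label{eqxQ}
(-\Delta-\lambda)(x_iQ_i)=-2\lambda x_i\vp-2\sum_jL_{ij}\partial_jQ_i .
\end{equation}
Multiply by $\vp$ and integrate by parts along $Le_i\in V$. With $Q=(Q_1,\dots,Q_k)$, this gives
\begin{equation}\label{virial}
\int Q_i(LQ)_i=\lambda m_i .
\end{equation}

Let $\Theta=\operatorname{diag}(\theta)$ and $S=(\Theta L+L\Theta)/2$. Consider the Rellich field $H_i=2\psi(SQ)_i-\theta_ix_i\,Q\cdot SQ$. It has degree $1-k$, and
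$$\sum_i\partial_iH_i=2\psi\sum_{i,j}S_{ij}\partial_i\partial_j\Phi+2Q\cdot\Theta SQ-(\operatorname{tr}\Theta)\,Q\cdot SQ .$$
The left side integrates to zero by (\ref{homog}). Also $\int Q\cdot SQ=\lambda\,\theta\cdot m=0$ by (\ref{virial}). Therefore (\ref{eqxQ}) yields
$$\cE(\psi/\vp)=\int\psi(-\Delta-\lambda)\psi=-2\lambda\int(\theta\cdot x)\vp\psi+2\int Q\cdot\Theta SQ .$$
By (\ref{ibp}), the first term equals $\lambda\big(\sum m_i\theta_i^2-3\Var(\theta\cdot x)\big)$. For the second term, note that
$$2Q\cdot\Theta SQ=2\sum_i\theta_i^2Q_i(LQ)_i+\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2Q_iQ_j .$$
Using (\ref{virial}) once more, we arrive at
$$\cE(\psi/\vp)=3\lambda\Big(\sum_im_i\theta_i^2-\Var(\theta\cdot x)\Big)+\sum_{i<j}c_{ij}(\theta_i-\theta_j)^2\int Q_iQ_j .$$
The lemma follows.
\end{proof}

\subsection{The square-root law}

\begin{lem}\label{lem-q}
$q\lesssim1/\sigma$.
\end{lem}
\begin{proof}
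Fix $i$, and let $f\in\cD$ with $\E f=0$. By Green's formula and (\ref{eqQ}),
$$\sqrt{d_i}\int Q_i\vp\,\cL f=\int_{F_i}fw^2=-\int_\Omega w^2\partial_sf-2\int_\Omega fw\,\partial_sw .$$
Apply Lemmas \ref{lem-slice} and \ref{lem-bochner}(b). In absolute value, the right side is at most
$$\|s^{-1}\|\,\|s^{-1}\partial_sf\|+2\|s^{-1}f\|\Big(\int(\partial_sw)^2\Big)^{1/2}\lesssim\ell_i^{-3}\big(\|f\|+\ell_i^2\|\cL f\|\big).$$
Now $\ell_i^{-3}=\Lambda\sqrt{d_i}$ and $\|f\|\le\gamma^{-1}\|\cL f\|$. By Theorem \ref{th-lower} and (\ref{sigma}), both $\gamma^{-1}$ and $\ell_i^2$ are $\lesssim(\Lambda\sqrt\sigma)^{-1}$. Hence
$$\Big|\int Q_i\vp\,\cL f\Big|\lesssim\sigma^{-1/2}\|\cL f\| .$$
The functions $\vp\cL f$ are dense in the orthogonal complement of $\vp$, and $\int Q_i\vp=1/2$. So $\int Q_i^2\lesssim1/\sigma$.
\end{proof}

\begin{rem}
With $f=1$, the same Green formula gives $\int_{F_i}w^2=2\lambda\sqrt{d_i}$. This is Christianson's identity for simplices \cite{Chr}, and it is what suggests the scale $\ell_i$.
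\end{rem}

\begin{theo}[The gap of the continuous simplex]\label{th-gap}
We have $\gamma\approx\Lambda\sqrt\sigma$. If $A\theta=\sigma\theta$, then $\Var(\theta\cdot x)\approx\sqrt\sigma\Var_p(\theta)$.
\end{theo}
\begin{proof}
Let $A\theta=\sigma\theta$ and $\Var_p(\theta)=1$, so that $\theta\cdot L\theta=\Lambda\sigma$. Lemmas \ref{lem-energy} and \ref{lem-q} give $\cE(G_\theta)\lesssim\Lambda$. By (\ref{ibp}) and (\ref{push}),
$$1\lesssim\Var(\theta\cdot x)\Var(G_\theta)\lesssim\Var(\theta\cdot x)\,\Lambda/\gamma .$$
Thus $\gamma/\Lambda\lesssim\Var(\theta\cdot x)\le\Lambda\sigma/\gamma$. Combine this with Theorem \ref{th-lower}.
\end{proof}

\begin{cor}[Non-obtuse simplices]\label{cor-geo}
Consider a Euclidean simplex of any dimension $\ge2$ whose dihedral angles are at most $\pi/2$. Let $h_i$ be its heights and $n_i$ its unit facet normals. Its first two Dirichlet eigenvalues satisfy
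$$\lambda_0\approx\Big(\sum_ih_i^{-2/3}\Big)^3,\qquad\lambda_1-\lambda_0\approx\lambda_0^{2/3}\min_{|a|=1}\Big(\sum_ih_i^{-4/3}\la a,n_i\ra^2\Big)^{1/2}.$$
\end{cor}
\begin{proof}
We use Fiedler's correspondence between simplices and graphs \cite{Fie}. Let $x_i$ be the barycentric coordinates, and set $c_{ij}=-\la\nabla x_i,\nabla x_j\ra\ge0$. The Gram matrix of the $\nabla x_i$ is then $L$. It has rank $k-1$, so the graph is connected. The simplex is isometric to $\Omega$, with $d_i=h_i^{-2}$ and $\ell_i^{-4}=(\Lambda/h_i)^{4/3}$. Apply Lemma \ref{lem-lambda}, Theorem \ref{th-gap} and (\ref{MA}).
\end{proof}

\subsection{Equal playing rates}\label{sub-equal}

Suppose that $d_i=d$ for all $i$. Then $P_{ij}=c_{ij}/d$, with $P_{ii}=0$, is a symmetric Markov kernel, and
$$p_i=1/k,\qquad\Lambda=k^3d,\qquad A=k^{-2}(I-P),\qquad\la a,Ma\ra=k^4d\|a\|_2^2 .$$
Let $R=d\max_{i,j}|e_i-e_j|^2$. This is the largest effective resistance of the network with conductances $P_{ij}$. By (\ref{gram}), $\|a\|_2^2\le2d|a|^2$, so $R\ge1$. Theorem \ref{th-lower} gives
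\begin{equation}\label{crude}
\Var(\theta\cdot x)\lesssim k^{-2}\|\theta\|_2^2\qquad(\theta\in\mathbb R^k).
\end{equation}

\begin{lem}\label{lem-qR}
For equal playing rates, $q\lesssim Rk^2$.
\end{lem}
\begin{proof}
Fix $i\ne j$ and let $b$ be the unit vector along $e_i-e_j$. It is parallel to every facet other than $F_i$ and $F_j$. Put $\omega=\la b,Wb\ra\ge0$. By (\ref{riccati}), $-\cL\omega\ge2\omega^2$.

Let $\tau=\delta_i\delta_j/(\delta_i+\delta_j)$ and $h=\delta_i^2\tau^2$. As a function of $(\delta_i,\delta_j)$, $h$ has second derivatives $\lesssim\delta_i^2$ in absolute value, and $0\le\partial h/\partial\delta_l\lesssim\delta_i^2\delta_l$ for $l=i,j$. Lemma \ref{lem-lift} gives $-\cL\delta_l\le2/\delta_l$. Hence $-\cL h\lesssim\delta_i^2$.

The field $h\nabla\omega-\omega\nabla h$ is $O(\delta^{-1}+\rho^{-3})$, so (\ref{flux}) gives $\E[h\omega^2]\lesssim\E[\delta_i^2\omega]<\infty$. Since $(\E[\delta_i^2\omega])^2\le\E[h\omega^2]\,\E[\delta_i^2/\tau^2]$, we conclude that
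$$\E[\delta_i^2\omega]\lesssim\E(1+\delta_i/\delta_j)^2\lesssim1 .$$
The last step is (\ref{hardy}) at $F_j$ with $g=\delta_i$. It uses $\E\delta_i^2\lesssim\ell_j^2$, which follows from (\ref{means}) and (\ref{crude}).

Let $\zeta=\partial_b\log\vp$, so that $\omega=-\partial_b\zeta$. Integration by parts gives
$$\E[\delta_i^2\omega]=2\E[\delta_i^2\zeta^2]+2\la b,n_i\ra\E[\delta_i\zeta]\ge\E[\delta_i^2\zeta^2]-1 .$$
Therefore $\int x_i^2(Q_i-Q_j)^2\le R\,\E[\delta_i^2\zeta^2]\lesssim R$. Euler's identity gives $Q_j=(1-k/2)\vp+\sum_ix_i(Q_j-Q_i)$ on $\Omega$, and the triangle inequality finishes the proof.
\end{proof}

\begin{theo}[The covariance in every direction]\label{th-cov}
For equal playing rates,
$$R^{-1}M^{-1/2}\lesssim\Gamma\lesssim M^{-1/2}.$$
\end{theo}
\begin{proof}
Only the lower bound remains. Let $\theta\cdot m=0$ and $a=\E v_\theta$. By (\ref{means}) and (\ref{push}), $\|\theta\|_2\lesssim k\|a\|_2$. So $\theta\mapsto a$ is a linear bijection onto $V$, and we may write $v^a=v_\theta$ and $G^a=G_\theta$. Lemmas \ref{lem-energy} and \ref{lem-qR} give
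$$\cE(G^a)\lesssim Rk^2d\|\theta\|_2^2\lesssim R\la a,Ma\ra .$$

Up to a constant vector, $v^a$ equals
$$\sum_i\theta_i(x_i-m_i)(e_i-m)-(\theta\cdot x)(x-m).$$
Both $|e_i-m|^2$ and $|x-m|^2$ are at most $R/d$. Apply (\ref{crude}) to $\theta\cdot x$, and to each coordinate of the sum in an orthonormal basis of $V$. This gives
$$\E|v^a|^2\lesssim|a|^2+Rd^{-1}k^{-2}\|\theta\|_2^2\lesssim R|a|^2 .$$

Define $T\ge0$ by $\la b,Ta\ra=\E[G^bG^a]$. By (\ref{ibp}), $|\la b,Ta\ra|\lesssim R|b|\la a,Ma\ra^{1/2}$. Hence $T^2\lesssim R^2M$, and so $T\lesssim RM^{1/2}$. Using (\ref{ibp}) once more,
$$\la a,b\ra^2\le4\la b,\Gamma b\ra\la a,Ta\ra\lesssim R\la b,\Gamma b\ra\la a,M^{1/2}a\ra .$$
Take $a=M^{-1/2}b$.
\end{proof}

\section{The finite chain}\label{sec-finite}

\subsection{Estimates for any number of players}

\begin{theo}[Square-root law for $k$ players]\label{th-main}
There is an absolute constant $C_0$ with the following property. Let $k\ge3$, let $(c_{ij})$ be any connected system of pairing probabilities, and let $\Lambda,p,A,\sigma$ be as in Definition {\em\ref{def-A}}. Let $N\ge C_0\sigma^{-6}$, and let $X$ have law $\phi_0^2$. Then, with absolute constants:
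\begin{enumerate}
\item $1-\beta_0\approx\Lambda/N^2$ and $\beta_0-\beta_1\approx\Lambda\sqrt\sigma/N^2$.
\item $\E X_i\approx Np_i$ for every $i$.
\item $\Var(\theta\cdot X)\lesssim N^2\la\theta,A^{1/2}\theta\ra_p$ for every $\theta$. The reverse inequality holds when $A\theta=\sigma\theta$.
\item If the playing rates are equal, and $P,R$ are as in Section {\em\ref{sub-equal}}, then
$$\frac1R\,\frac{N^2}{k^2}(I-P)^{1/2}\lesssim\Cov(X)\lesssim\frac{N^2}{k^2}(I-P)^{1/2}$$
as quadratic forms on $\mathbb R^k$.
\end{enumerate}
\end{theo}

\begin{proof}
We compare the lattice with the continuum by means of a box spline \cite{BHR}. Let $\mathfrak X=\{x\in\mathbb Z^k:\sum x_i=N\}$, and normalize Lebesgue measure on its hyperplane so that $\mathfrak X$ has covolume one. The numbers $\mu_j=2(1-\beta_j)$ are the eigenvalues of the form
$$D(g)=\sum_{i<j}c_{ij}\sum_{x\in\mathfrak X}\big(g(x+e_i-e_j)-g(x)\big)^2$$
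on functions supported in $U$. The definition of $\sigma$ and (\ref{sigma}) give
\begin{equation}\label{res}
\varrho:=\max_{i,j}|e_i-e_j|^2\le\frac{2}{\Lambda\sigma\min_ip_i}\lesssim\Lambda^{-1}\sigma^{-3/2}.
\end{equation}

\emph{Two smoothing operators.} Let $Z=\sum_{i<j}t_{ij}(e_i-e_j)$, where the $t_{ij}$ are independent and uniform on $[-\frac12,\frac12]$. Then $|Z_i|<k/2$. The edges of a spanning tree give a basis of $\mathbb Z^k\cap V$. So $Z$ is uniform modulo this lattice, and it remains so when any one term is omitted. Let $B$ be the density of $Z$, and set
$$\mathcal Ig(y)=\sum_{x\in\mathfrak X}g(x)B(y-x),\qquad\mathcal Ju(x)=\E u(x+Z).$$
Both maps are $L^2$-contractions. Let $b=e_i-e_j$, and let $B_b$ be the density of $Z$ with the corresponding term omitted. Then
\begin{align*}
\partial_b\mathcal Ig(y)&=\sum_x\big(g(x+b)-g(x)\big)B_b(y-x-b/2),\\
\mathcal Ju(x+b)-\mathcal Ju(x)&=\int_0^1\E\,\partial_bu(x+tb+Z)\,dt .
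\end{align*}
By Jensen's inequality,
\begin{equation}\label{contr}
\int|\nabla\mathcal Ig|^2\le D(g),\qquad D(\mathcal Ju)\le\int|\nabla u|^2 .
\end{equation}
We also claim that
\begin{equation}\label{defect}
\sum g^2-\int(\mathcal Ig)^2\le k^4\varrho D(g),\qquad\int u^2-\sum(\mathcal Ju)^2\le k^2\varrho\int|\nabla u|^2 .
\end{equation}
The first difference is an average of $\frac12\sum_x(g(x+a)-g(x))^2$ over lattice vectors $a$, with weights $\int B(y)B(y-a)dy$. Each $a$ that occurs is a sum of at most $k^2$ vectors $e_i-e_j$. For one such vector, the sum of squared increments is at most $\varrho D(g)$, by Dirichlet's principle for effective resistance. The second difference equals $\sum_x\Var u(x+Z)$. By the Poincar\'e inequality on the unit cube, it is at most $\sum_{i<j}\int(\partial_{e_i-e_j}u)^2$. This proves (\ref{defect}).

\emph{Eigenvalues.} Inside the hyperplane, the simplices $\Omega_\pm=\{y:y_i>\mp k\text{ for all }i\}$ are translates of $(N\pm k^2)\Omega$. The map $\mathcal J$ sends $H_0^1(\Omega_-)$ to functions supported in $U$, and $\mathcal I$ sends the latter into $H_0^1(\Omega_+)$. By (\ref{sigma}),
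$$\epsilon:=k^2/N+k^4\sigma^{-3/2}/N^2\lesssim\sigma^5/C_0 .$$
Lemma \ref{lem-lambda} and Theorem \ref{th-gap} give $\lambda_1\lesssim\Lambda$. Apply the min-max principle, first with $\mathcal J$ and then with $\mathcal I$, using (\ref{res})--(\ref{defect}). We obtain
$$|N^2\mu_j-\lambda_j|\lesssim\epsilon\Lambda\qquad(j=0,1).$$
For large $C_0$ this error is small compared with $\gamma\approx\Lambda\sqrt\sigma$. Part 1 follows.

\emph{The eigenfunction.} Let $\vp_+$ be the normalized ground state of $\Omega_+$, and let $u=\mathcal I\phi_0\ge0$. Then $0\le1-\int u^2\lesssim\epsilon$, and the energy of $u$ exceeds that of $\vp_+$ by a relative amount $\lesssim\epsilon$. The relative gap of $\Omega_+$ is $\approx\sqrt\sigma$, so
$$\int(u-\vp_+)^2\lesssim\epsilon/\sqrt\sigma .$$
Take $Z$ independent of $X$. The density of $X+Z$ is $\mathcal I(\phi_0^2)$, which is at least $u^2$. Its $L^1$-distance to $\vp_+^2$ is therefore $\lesssim(\epsilon/\sqrt\sigma)^{1/2}\lesssim\sigma^2/\sqrt{C_0}$. The homothety from $\Omega_+$ to $\Omega$ sends $X+Z$ to a point at $\ell^1$-distance $\lesssim k^2/N$ from $X/N$.

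Normalize a non-constant $\theta$ by $\min\theta_i=0$ and $\max\theta_i=1$. We have shown that the mean and variance of $\theta\cdot X/N$ differ from their continuous counterparts by $\lesssim\sigma^2/\sqrt{C_0}$. On the other hand, (\ref{sigma}) gives
$$p_i\gtrsim\sqrt\sigma,\qquad\la\theta,A^{1/2}\theta\ra_p\ge\sqrt\sigma\Var_p(\theta)\gtrsim\sigma .$$
For equal rates, (\ref{res}) also gives $R\le1/\sigma$. So for large $C_0$ the errors are absorbed. Parts 2--4 follow from (\ref{means}), (\ref{MA}) and Theorems \ref{th-lower}, \ref{th-gap} and \ref{th-cov}.
\end{proof}

\begin{rem}
Part 1 only requires $\epsilon$ to be small compared with $\sqrt\sigma$. It therefore holds as soon as $N\ge C_0k^2/\sigma$.
\end{rem}

\subsection{Examples}

In these examples $N$ is as in Theorem \ref{th-main}.

\begin{exa}[Regular graphs]
Let the pair be a uniform edge of a connected regular graph, and let $\kappa$ be the spectral gap of simple random walk on that graph. Then $\Lambda=2k^2$ and $\sigma=\kappa/k^2$, so
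$$1-\beta_0\approx\frac{k^2}{N^2},\qquad\beta_0-\beta_1\approx\frac{k\sqrt\kappa}{N^2}.$$
By comparison, if ruinous moves are suppressed, the equilibrium is uniform on $U$, and a linear test function shows that the gap is $\lesssim k\kappa/N^2$.

The game of \cite{DHS2,DE,OS} corresponds to the complete graph. There the rate of ruin is $\approx k^2/N^2$, while the gap is $\approx k/N^2$.
\end{exa}

\begin{exa}[Players on a torus]
On $(\mathbb Z/n\mathbb Z)^\nu$, with constants depending on $\nu$, the gap is of order $k/(nN^2)$. For $\nu\ge3$ the resistance $R$ is bounded. So the normalized Fourier mode of the fortunes with frequency $\xi\in(-\pi,\pi]^\nu$ has variance of order $(N/k)^2\|\xi\|_2$.

Let $S$ be a cube of side $r$, with $2\le r\le n/2$. Then $\mathbf 1_S\cdot(I-e^{-t(I-P)})\mathbf 1_S$ is of order $r^{\nu-1}\min\{t,\sqrt t,r\}$. Integrating against $t^{-3/2}dt$ produces $(I-P)^{1/2}$, and so
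$$\Var\Big(\sum_{i\in S}X_i\Big)\approx_\nu\frac{N^2}{k^2}\,r^{\nu-1}\log r\qquad(\nu\ge3).$$
The upper bound also holds for $\nu=1,2$. Under the uniform measure on $U$, this variance has order $(N/k)^2r^\nu$.
\end{exa}

\begin{exa}[One dealer]
Let player $1$ take part in every game, against a uniformly chosen opponent. Then $d_1=1$ and $d_i=1/(k-1)$ for $i>1$. In the conditioned equilibrium the dealer holds $\approx Nk^{-2/3}$ chips on average, and each opponent holds $\approx N/k$.
\end{exa}

\subsection{Conclusion}

Up to absolute constants, the walls of a non-obtuse simplex produce the same spectral gap as a quadratic potential with Hessian $M$. For the gambler's ruin problem, this reduces the rate of ruin, the spectral gap of the conditioned game and the size of its slowest fluctuations to computations with one $k\times k$ matrix.

Three questions are not settled here. The first is whether the covariance bound can be reversed in every direction for all weights, without the factor $R$. The second is how small $N$ may be, since the exponent $6$ has not been optimized. The third is to find pointwise estimates of $\phi_0$ and of the harmonic measure, like those of \cite{DHS2,OS}, that are uniform in the number of players.

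\end{document}
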